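\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\y}{\mathbf y}
\newcommand{\w}{\mathbf w}
\allowdisplaybreaks

\begin{document}

\title{Vector-valued maximal estimates with arbitrary shifts and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park proved a sharp $L^p(\ell^q)$ inequality for Peetre maximal functions with a power weight and one shift $y$ common to all scales. We determine the order of the best constant for every sequence of shifts and every radially nonincreasing weight, for all exponents. The factor $\ln(e+|y|)$ is replaced by a covering number, and the condition on the weight is necessary and sufficient. For completely arbitrary weights we obtain a testing characterization, together with the range of exponents in which it is valid. We also show that $1/\min(p,q)$ is the optimal logarithmic exponent in the vector-valued inequality for the shifted dyadic maximal operator, which answers a question of Park.
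\end{abstract}

\maketitle

\section{Introduction}

Let $\D_k$ be the family of half-open dyadic cubes of side $2^{-k}$ in $\Rn$, and let $3P,5P,\dots$ be the concentric dilates of a cube $P$. We write $U_\mu=\mu+[0,1)^n$ for $\mu\in\Z^n$. The space $\mathcal E(r)$ consists of the tempered distributions with spectrum in the open ball of radius $2r$ about the origin. Its elements are smooth functions. A number $A>0$ is fixed throughout. For $0<p,q\le\infty$ we let $\|\{f_k\}\|_{p,q}$ be the $L^p(\ell^q)$ quasi-norm, except when $q<p=\infty$, where
$$\|\{f_k\}\|_{\infty,q}:=\sup_{j\in\Z}\sup_{P\in\D_j}\bigg(\frac1{|P|}\int_P\sum_{k\ge j}|f_k|^q\bigg)^{1/q}.$$
We set $\gamma:=|1/p-1/q|$. Constants in $\lesssim$ and $\sim$ may depend on $n$, $A$ and the exponents, and in Theorem \ref{main} on the function $w$. They never depend on the shifts.

By a theorem of Fefferman and Stein \cite{FS}, the Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^p(\ell^q)$ for $1<p<\infty$ and $1<q\le\infty$. For Peetre's maximal function $\mathfrak M_{\sigma,2^k}f(x)=\sup_z(1+2^k|z|)^{-\sigma}|f(x-z)|$ one has
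\begin{equation}\label{peetre}
\|\{\mathfrak M_{\sigma,2^k}f_k\}\|_{p,q}\lesssim_\sigma\|\{f_k\}\|_{p,q},\qquad f_k\in\mathcal E(A2^k),\quad\sigma>n/\min(p,q).
\end{equation}
This is due to Peetre \cite{Pe} for $p<\infty$ and to Park \cite{Pa19} for $q<p=\infty$. Christ and Seeger \cite{CS} showed that the restriction $\sigma>n/q$ is needed when $q\le p<\infty$.

For a measurable weight $w\ge0$ and $0<t\le\infty$, define
$$\mathfrak M^t_{w,2^k}f(x):=\big\|w(z)f(x-2^{-k}z)\big\|_{L^t(dz)}.$$
Given a sequence of weights $\w=\{w_k\}_{k\in\Z}$, let $C(\w)\in[0,\infty]$ be the best constant in
\begin{equation}\label{ineq}
\big\|\{\mathfrak M^t_{w_k,2^k}f_k\}\big\|_{p,q}\le C(\w)\|\{f_k\}\|_{p,q},\qquad f_k\in\mathcal E(A2^k).
\end{equation}
The main theorem of Park \cite[Theorem 1.1]{Pa} concerns the weights $w_k=(1+|\cdot-y|)^{-\sigma}$ with $\sigma>n/\min(p,q,t)$. It gives $C(\w)\lesssim(\ln(e+|y|))^\gamma$, with an optimal exponent. See \cite{Ha} for a recent application of such estimates to multilinear multipliers. Our first aim is to remove both the common shift and the power decay.

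For an arbitrary sequence $\y=\{y_k\}_{k\in\Z}$ in $\Rn$, put $a_k=2^{-k}y_k$ and
$$N(\y):=\sup_{j\in\Z}\#\{R\in\D_j:\ a_k\in R\text{ for some }k\ge j\}.$$
This is a dyadic form of the cross-section constant of Nagel and Stein \cite{NS}. We have
\begin{equation}\label{Nlog}
N(\y)\lesssim\ln(e+\sup_k|y_k|),\qquad N(\y)\sim\ln(e+|y|)\quad\text{if }y_k=y\text{ for all }k.
\end{equation}
Indeed, if $2^L\ge\sup|y_k|$, then $|a_k|\le2^{-j}$ for $k\ge j+L$. In the other direction, the points $2^{-k}y$ with $0\le k\le\log_2(|y|/\sqrt n)$ lie in different unit cubes.

By a \emph{profile} we mean a function $w(z)=W(|z|)$, where $W:[0,\infty)\to[0,\infty)$ is nonincreasing and positive near $0$. A profile is \emph{admissible} if $w\in L^{\min(p,q,t)}(\Rn)$ and if, in the two borderline cases
\begin{equation}\label{border}
t=p<q\qquad\text{and}\qquad t\le q<p=\infty,
\end{equation}
it also satisfies
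\begin{equation}\label{H}
\sup_{\|c\|_{\ell^v}\le1}\sum_{i\ge0}\big\|\{c_k\beta_{i+k}\}_{k\ge0}\big\|_{\ell^v}^t<\infty,\quad\text{where }\beta_l=2^{ln/t}W(2^l),\ \ \frac1v=\frac1t-\gamma.
\end{equation}

\begin{theorem}\label{main}
Let $0<p,q,t\le\infty$, let $w$ be a profile, let $\y$ be any sequence in $\Rn$, and let $w_k=w(\cdot-y_k)$.
\begin{enumerate}
\item If $w$ is admissible, then
$$C(\w)\sim N(\y)^{|1/p-1/q|},$$
with the convention $\infty^0=1$. In particular, for $p\ne q$ the inequality \eqref{ineq} holds with a finite constant if and only if $N(\y)<\infty$.
\item If $w$ is not admissible, then $C(\w)=\infty$.
\end{enumerate}
\end{theorem}

Condition \eqref{H} holds whenever $\beta$ has a nonincreasing majorant in $\ell^t$. So Park's theorem follows from Theorem \ref{main} and \eqref{Nlog}. The critical decay is covered too: if $r=\min(p,q,t)<\infty$, then $(1+|z|)^{-n/r}(\ln(e+|z|))^{-b}$, with $b\ge0$, is admissible exactly when $b>1/r$. The shifts need not be bounded. If $y_k=2^{k/2}e_1$ for $k=2,4,8,\dots$ and $y_k=0$ otherwise, then $N(\y)\le3$, whereas $y_k=ke_1$ gives $N(\y)=\infty$.

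The dependence on $\y$ comes from the next proposition. A \emph{step sequence} is a sequence $g=\{g_k\}$ of nonnegative functions such that $g_k$ is constant on each cube of $\D_k$.

\begin{proposition}\label{shift}
Let $0<p,q\le\infty$ and $y_k\in\Z^n$. The best constant in
$$\|\{g_k(\cdot-a_k)\}\|_{p,q}\le C\|g\|_{p,q},$$
over all step sequences, is comparable to $N(\y)^\gamma$.
\end{proposition}

For $q=\infty$ this is in substance the theorem of Nagel and Stein; see \cite{CaS} for related results on tent spaces. For $n=1$ and $q=2$ it is closely related to Semenov's theorem on rearrangements of the Haar system \cite{Se} and to the extrapolation theorem of Geiss, M\"uller and Pillwein \cite{GMP}.

\subsection{Estimates with arbitrary weights}
We now drop all structural assumptions on $\w$. For $R\in\D_j$ let $R^{(k)}=\{z:2^{-k}z\in R\}$, and for $p<\infty$ define
$$\mathcal T_{p,q,t}(\w):=\sup_{j\in\Z}\sup_{\|c\|_{\ell^q}\le1}\bigg(\sum_{R\in\D_j}\Big\|\big\{c_k\|w_k\|_{L^t(R^{(k)})}\big\}_{k\ge j}\Big\|_{\ell^q}^p\bigg)^{1/p}.$$
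To treat $t>q$ we replace the numbers $c_k$ by random variables. A \emph{test field of level $j$} is a family of independent $[0,1]$-valued random variables $\xi_{k,m}$, $k\ge j$, $m\in\Z^n$, with two properties.
\begin{itemize}
\item The law of $\xi_{k,m}$ depends only on $k$ and on the cube $R\in\D_j$ containing $2^{-k}m$. We write $\xi_{k,R}$ for a variable with this law.
\item For each $R$ we have $\big\|\{\|\xi_{k,R}\|_{L^q(\mathbb P)}\}_{k\ge j}\big\|_{\ell^q}\le1$.
\end{itemize}
The field is \emph{homogeneous} if the laws do not depend on $R$. Let $\xi_k$ be the function equal to $\xi_{k,m}$ on $U_m$, and set
\begin{align*}
\mathcal R(\w)&:=\sup\bigg(\sum_{R\in\D_j}\E\Big\|\big\{\|\xi_kw_k\|_{L^t(R^{(k)})}\big\}_{k\ge j}\Big\|_{\ell^q}^p\bigg)^{1/p}&&\text{if }p<\infty,\\
\mathcal R(\w)&:=\sup\bigg(\sum_{k\ge j}\E\|\xi_kw_k\|_{L^t(\Rn)}^q\bigg)^{1/q}&&\text{if }q<p=\infty.
\end{align*}
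The first supremum runs over all $j$ and all homogeneous test fields of level $j$, the second over all $j$ and all test fields of level $j$.

\begin{theorem}\label{test}
Suppose that either $p<\infty$ and $p\le\min(q,t)$, or $q<p=\infty$. Then for every sequence of weights,
$$C(\w)\sim\mathcal R(\w),$$
with constants independent of $\w$. If moreover $t\le q$, then
$$\mathcal R(\w)=\begin{cases}\mathcal T_{p,q,t}(\w)&\text{if }p<\infty,\\ \mathcal T_{t,v,t}(\w),\quad 1/v=1/t-1/q,&\text{if }p=\infty.\end{cases}$$
If instead $\min(q,t)<p<\infty$ and $p\ne q$, then the estimate $C(\w)\lesssim\mathcal R(\w)$ is false.
\end{theorem}

In this last range we have no characterization for arbitrary weights. Theorem \ref{main} has no such gap.

\subsection{Estimates for the shifted dyadic maximal operator}
Let
$$\mathscr M^\y f(x):=\sup_{k\in\Z}\ \sup_{x\in Q\in\D_k}\frac1{|Q|}\int_{Q+a_k}|f|,\qquad\mathscr M^\y_tf:=\big(\mathscr M^\y(|f|^t)\big)^{1/t},$$
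and let $V(\y)$ be the best constant in
$$\|\{\mathscr M^\y_tf_i\}_i\|_{L^p(\ell^q)}\le V(\y)\|\{f_i\}_i\|_{L^p(\ell^q)}.$$
For a constant shift $y$, a bound by a power of $\ln(e+|y|)$ goes back to \cite{GHLR}. Park \cite[Theorem 1.4]{Pa} obtained the exponent $1/p$ for $p\le q$, and any exponent larger than $1/q$ for $q<p$. He left open whether $1/\min(p,q)$ is the optimal exponent. To state our answer, define
$$P^\y:=\bigcup_{k\ge j}(3P-a_k)\quad(P\in\D_j),\qquad\mathscr Wh(x):=\sup_{j\in\Z}\ \sup_{x\in P\in\D_j}\frac1{|P|}\int_{P^\y}|h|.$$

\begin{theorem}\label{dyadic}
Let $0<p<\infty$, $0<q\le\infty$ and $0<t<\min(p,q)$.
\begin{enumerate}
\item If $p\le q$, then $V(\y)\sim N(\y)^{1/p}$.
\item If $q<p$ and $s=(p/q)'$, then $V(\y)\sim\|\mathscr W\|_{L^s\to L^s}^{1/q}$ and
$$N(\y)^{1/q}\lesssim V(\y)\lesssim N(\y)^{2/q-1/p}.$$
Neither exponent can be improved.
\item If $|y_k|\le Y$ for all $k$, then $V(\y)\lesssim(\ln(e+Y))^{1/\min(p,q)}$. If $y_k=y$ for all $k$, then
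$$V(\y)\sim(\ln(e+|y|))^{1/\min(p,q)}.$$
\end{enumerate}
\end{theorem}

Thus the exponent proposed in \cite{Pa} is optimal and is attained. For general shifts and $q<p$, the size of $V(\y)$ is not determined by $N(\y)$.

\subsection{Estimates for Hardy spaces and $BMO$}
Let $\phi_k$ and $\psi_k$ be the usual dyadic low-pass and Littlewood--Paley kernels. Apply Theorem \ref{main}, with $t=\infty$ and $w=\chi_{B(0,1)}$, to $\{\phi_k*f\}$ and $\{\psi_k*f\}$. This extends the upper bounds of \cite[Theorems 1.5 and 1.6]{Pa} to arbitrary shifts.

\begin{corollary}
For $0<p<\infty$,
$$\Big\|\sup_k|\phi_k*f(\cdot-a_k)|\Big\|_{L^p}\lesssim N(\y)^{1/p}\|f\|_{H^p}.$$
For $0<p,q\le\infty$,
$$\|\{\psi_k*f(\cdot-a_k)\}\|_{p,q}\lesssim N(\y)^\gamma\|\{\psi_k*f\}\|_{p,q}.$$
When $q=2$, the last quasi-norm is comparable to $\|f\|_{H^p}$ if $p<\infty$ and to $\|f\|_{BMO}$ if $p=\infty$.
\end{corollary}

{\bf Organization.} Section \ref{keys} collects three lemmas. Proposition \ref{shift} is proved in Section \ref{pfshift}, and Theorems \ref{test}, \ref{main} and \ref{dyadic} in Sections \ref{pftest}, \ref{pfmain} and \ref{pfdyadic}. The examples needed to complete these three proofs are in Section \ref{examples}.

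\section{Key lemmas}\label{keys}

Given functions $\omega_k\ge0$ on $\Z^n$ and a step sequence $g$, define a step sequence $Tg=\{T_kg_k\}$ by
$$T_kg_k(x):=\big\|\{\omega_k(m)g_k(x-2^{-k}m)\}_{m\in\Z^n}\big\|_{\ell^t}.$$
Let $\Lambda(\omega)$ be the best constant in $\|Tg\|_{p,q}\le\Lambda(\omega)\|g\|_{p,q}$. By monotone convergence it is enough to consider \emph{finite} step sequences, that is, those with only finitely many nonzero values $g_k|_Q$, $Q\in\D_k$. We write $E_kh$ for the function whose value on $Q\in\D_k$ is the average of $h$ over $Q$.

\subsection{A covering lemma}
The first lemma is the argument of \cite{NS} in dyadic form.

\begin{lemma}\label{cover}
Let $A_k\subset\Rn$ be countable sets such that, for each $j$, the set $\bigcup_{k\ge j}A_k$ meets at most $N$ cubes of $\D_j$. Then for $0<r<\infty$ and every step sequence $g$,
$$\Big\|\sup_k\sup_{a\in A_k}g_k(\cdot-a)\Big\|_{L^r}\le(2^nN)^{1/r}\Big\|\sup_kg_k\Big\|_{L^r}.$$
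\end{lemma}

\begin{proof}
We may assume that $\{\sup_kg_k>\lambda\}$ has finite measure. It is then the disjoint union of the maximal dyadic cubes that it contains. If $g_k(x-a)>\lambda$ with $a\in A_k$, then $x-a$ lies in one of these cubes, say $P\in\D_j$, with $j\le k$. Hence $x\in P+\bigcup_{k\ge j}A_k$, a set of measure at most $2^nN|P|$. Sum over $P$ and integrate in $\lambda$.
\end{proof}

\subsection{Reduction to blocks}
A \emph{block} on $P\in\D_j$ is a step sequence $b$ with $b_k=0$ for $k<j$, with $b_k\le\chi_P$ for all $k$, and with $\|b\|_{L^q(\ell^q)}\le|P|^{1/q}$. The proof below uses the standard atomic decomposition of \cite{CMS,FJ}.

\begin{lemma}\label{block}
Let $p<\infty$ and $p\le\min(q,t)$. If $\|Tb\|_{p,q}\le B|P|^{1/p}$ for every dyadic cube $P$ and every block $b$ on $P$, then $\Lambda(\omega)\lesssim B$.
\end{lemma}

\begin{proof}
Let $g$ be finite, and write $g_Q$ for the value of $g_k$ on $Q\in\D_k$. Put $F=\|\{g_k\}\|_{\ell^q}$ and $\Omega_i=\{F>2^i\}$. If $g_Q>0$, let $i(Q)$ be the largest $i$ with $|Q\cap\Omega_i|>|Q|/2$. Let $\mathcal P_i$ be the family of maximal dyadic cubes $P$ with $|P\cap\Omega_i|>|P|/2$. For $P\in\mathcal P_i$, form $g^{i,P}$ by keeping only the values $g_Q$ with $i(Q)=i$ and $Q\subset P$.

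These cubes satisfy $|Q\setminus\Omega_{i+1}|\ge|Q|/2$. Hence $g_Q\le2^{i+1}$ and, if $q<\infty$,
$$\sum_{Q\subset P,\ i(Q)=i}g_Q^q|Q|\le2\int_{P\setminus\Omega_{i+1}}F^q\le2^{1+(i+1)q}|P|.$$
So $g^{i,P}$ is $2^{i+1+1/q}$ times a block on $P$. Since $\ell^{q/p}(\ell^{t/p})$ is a normed space, the $p$th power of the $\ell^q(\ell^t)$ quasi-norm is subadditive on disjointly supported arrays. Therefore
$$\|Tg\|_{p,q}^p\le\sum_{i}\sum_{P\in\mathcal P_i}\|Tg^{i,P}\|_{p,q}^p\lesssim B^p\sum_i2^{ip}|\Omega_i|\lesssim B^p\|g\|_{p,q}^p.\qedhere$$
\end{proof}

\subsection{Comparison with independent variables}
The case $t>q$ of the next lemma is a two-level version of an inequality of de la Pe\~na \cite{dlP}.

\begin{lemma}\label{indep}
Let $0<r\le q$, $r<\infty$, and let $X_{k,m}$ be countably many $[0,1]$-valued random variables, with any joint law. If $t\le q$, let $\xi_{k,m}$ be the constant $\|X_{k,m}\|_{L^q(\mathbb P)}$. If $t>q$, let the $\xi_{k,m}$ be independent, with $\xi_{k,m}$ distributed as $X_{k,m}$. Then for all numbers $\alpha_{k,m}\ge0$,
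$$\E\|\{\alpha_{k,m}X_{k,m}\}\|_{\ell^q_k(\ell^t_m)}^r\le4\,\E\|\{\alpha_{k,m}\xi_{k,m}\}\|_{\ell^q_k(\ell^t_m)}^r.$$
If $t\le q$, the factor $4$ can be omitted.
\end{lemma}

\begin{proof}
For $t\le q$, apply H\"older's inequality to pass from $L^r(\mathbb P)$ to $L^q(\mathbb P)$, and then Minkowski's inequality.

Let $t>q$. We may assume that the family is finite, and also that $t<\infty$, since we can then let $t\to\infty$. Let $\mathcal C$ be the class of continuous concave nondecreasing functions $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$. Suppose that $Z_i,Z_i'\ge0$, that the $Z_i'$ are independent, and that for some $B\ge1$ we have $\E\Phi(Z_i)\le B\,\E\Phi(Z_i')$ for all $i$ and all $\Phi\in\mathcal C$. We claim that
\begin{equation}\label{conc}
\E\Phi\Big(\sum Z_i\Big)\le2B\,\E\Phi\Big(\sum Z_i'\Big),\qquad\Phi\in\mathcal C.
\end{equation}
Each $\Phi$ is a positive mixture of the functions $u$ and $\min(u,a)$, $a>0$. The linear case is clear, so by scaling it suffices to take $\Phi(u)=\min(u,1)$. Put $\epsilon_i=\E\Phi(Z_i')$. The left side is at most $B\min(1,\sum\epsilon_i)$. Also $\Phi(\sum Z_i')\ge1-\prod(1-\Phi(Z_i'))$, so independence gives
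$$\E\Phi\Big(\sum Z_i'\Big)\ge1-e^{-\sum\epsilon_i}\ge\tfrac12\min\Big(1,\sum\epsilon_i\Big).$$
This proves \eqref{conc}.

For fixed $k$, apply \eqref{conc} with $B=1$ to $(\alpha_{k,m}X_{k,m})^t$ and $(\alpha_{k,m}\xi_{k,m})^t$, using the function $\Phi(u^{q/t})\in\mathcal C$. The result is the hypothesis of \eqref{conc}, with $B=2$, for $Z_k=\|\alpha_kX_k\|_{\ell^t}^q$ and $Z_k'=\|\alpha_k\xi_k\|_{\ell^t}^q$. A second application with $\Phi(u)=u^{r/q}$ finishes the proof.
\end{proof}

\section{Proof of Proposition \ref{shift}}\label{pfshift}

Write $N=N(\y)$. The case $p=q$ is trivial. We shall use that $N(-\y)\le2^nN$, and that for $P\in\D_j$ each of the sets $\bigcup_{k\ge j}(P\pm a_k)$ is covered by $2^nN$ cubes of $\D_j$.

\subsection{The case when $p<q$}
The shift is the operator $T$ with $\omega_k=\chi_{\{y_k\}}$ and $t=\infty$. If $b$ is a block on $P$, then $Tb$ has the same $L^q(\ell^q)$ quasi-norm as $b$ and is supported in a set of measure at most $2^nN|P|$. H\"older's inequality gives $\|Tb\|_{p,q}\lesssim N^\gamma|P|^{1/p}$, and Lemma \ref{block} applies.

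\subsection{The case when $q<p<\infty$}
Let $s=(p/q)'$ and $h\ge0$. Since $a_k\in2^{-k}\Z^n$,
$$\int\sum_kg_k(x-a_k)^qh(x)\,dx=\int\sum_kg_k(x)^qE_kh(x+a_k)\,dx.$$
By H\"older's inequality, Lemma \ref{cover} and the bound $E_kh\le\mathcal Mh$, this is at most a constant times $N^{1/s}\|g\|_{p,q}^q\|h\|_{L^s}$. Since $1/(qs)=\gamma$, duality gives the estimate.

\subsection{The case when $q<p=\infty$}
For $P\in\D_j$, the covering above gives
$$\sum_{k\ge j}\int_{P-a_k}g_k^q\le2^nN|P|\,\|g\|_{\infty,q}^q.$$

\subsection{The lower bound}\label{lower}
Call a finite set $K\subset\{k\ge j\}$ \emph{$j$-separated} if the points $a_k$, $k\in K$, lie in different cubes of $\D_j$. Then $N$ is the supremum of $\#K$ over all such sets. For $P\in\D_j$, each of the families $\{P+a_k\}_{k\in K}$ and $\{P-a_k\}_{k\in K}$ has overlap at most $2^n$. Hence
$$\|\{\chi_P\}_{k\in K}\|_{p,q}=(\#K)^{1/q}|P|^{1/p},\qquad\|\{\chi_{P\pm a_k}\}_{k\in K}\|_{p,q}\sim(\#K)^{1/p}|P|^{1/p}.$$
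Test on $\{\chi_P\}_{k\in K}$ if $p<q$, and on $\{\chi_{P-a_k}\}_{k\in K}$ if $q<p$. \qed

\section{Proof of Theorem \ref{test}}\label{pftest}

\subsection{Discretization}
The following lemma holds for all exponents.

\begin{lemma}\label{disc}
If $\omega_k(m)=\|w_k\|_{L^t(U_m)}$, then $C(\w)\sim\Lambda(\omega)$, uniformly in $\w$.
\end{lemma}

\begin{proof}
If $z\in U_m$ and $x-2^{-k}m\in Q\in\D_k$, then $x-2^{-k}z\in3Q$. Given $f_k\in\mathcal E(A2^k)$, let $g_k=\sup_{3Q}|f_k|$ on each $Q\in\D_k$. Then $\mathfrak M^t_{w_k,2^k}f_k\le T_kg_k$ and $g_k\lesssim_\sigma\mathfrak M_{\sigma,2^k}f_k$. So \eqref{peetre} gives $C(\w)\lesssim\Lambda(\omega)$.

Conversely, fix a nonnegative Schwartz function $\eta\in\mathcal E(A)$ with $\eta\ge1$ on $[-1,2]^n$. For a finite step sequence $g$, let
$$f_k(x)=\sum_{\nu\in\Z^n}g_k(2^{-k}\nu)\eta(2^kx-\nu).$$
Then $f_k\in\mathcal E(A2^k)$, and on $3Q$ it is at least the value of $g_k$ on $Q\in\D_k$. Hence $\mathfrak M^t_{w_k,2^k}f_k\ge T_kg_k$. For every $M$ we also have
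$$f_k\lesssim_M\sum_m(1+|m|)^{-M}g_k(\cdot-2^{-k}m).$$
As $\|\cdot\|_{p,q}^{\min(1,p,q)}$ is subadditive, Proposition \ref{shift} and \eqref{Nlog} give $\|\{f_k\}\|_{p,q}\lesssim\|g\|_{p,q}$.
\end{proof}

It remains to compare $\Lambda(\omega)$ with $\mathcal R=\mathcal R(\w)$. Both are infinite if some $\omega_k(m)$ is, so we exclude this. Replacing $\omega_k$ by $\omega_{k+j}$ and $g_k$ by $g_{k+j}(2^{-j}\cdot)$, we may always work at level $j=0$. For $k\ge0$ let
$$I_k(\mu)=\{m\in\Z^n:2^{-k}m\in U_\mu\},$$
so that $\|\xi_kw_k\|_{L^t(U_\mu^{(k)})}=\|\{\omega_k(m)\xi_{k,m}\}_{m\in I_k(\mu)}\|_{\ell^t}$. We shall use that
\begin{equation}\label{geom}
x\in U_\nu,\ m\in I_k(\mu)\quad\Longrightarrow\quad x-2^{-k}m\in\bigcup_{e\in\{0,1\}^n}U_{\nu-\mu-e}.
\end{equation}

\subsection{The upper bound}
Let $g_k^\mu$ be the $\Z^n$-periodic extension of $g_k|_{U_\mu}$. Regard $U_0$ as a probability space. The law of $x\mapsto g_k^\mu(x-2^{-k}m)$ does not depend on $m$, and its $L^q$ quasi-norm is $\|g_k\|_{L^q(U_\mu)}$.

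First let $p<\infty$. By Lemma \ref{block} and translation, it suffices to consider a block $b$ on $U_0$. By \eqref{geom}, only the indices $m\in I_k(\nu-e)$, $e\in\{0,1\}^n$, contribute to $T_kb_k$ on $U_\nu$. Put $X_{k,m}(x)=b_k^0(x-2^{-k}m)$. Subadditivity and periodicity give
$$\|Tb\|_{p,q}^p\le2^n\sum_{\mu\in\Z^n}\E\big\|\{\omega_k(m)X_{k,m}\}_{k\ge0,\,m\in I_k(\mu)}\big\|_{\ell^q(\ell^t)}^p.$$
The variables $\xi_{k,m}$ of Lemma \ref{indep} form a homogeneous test field, because $b$ is a block. So the right side is at most $2^{n+2}\mathcal R^p$.

Now let $p=\infty$ and $\|g\|_{\infty,q}\le1$. Then $g_k\le1$, and $\sum_{k\ge0}\int_{U_\mu}g_k^q\le1$ for all $\mu$. These properties are invariant under integer translations, so it suffices to estimate $Tg$ on $U_0$. For $m\in I_k(\mu)$, put $X^e_{k,m}(x)=g_k^{-\mu-e}(x-2^{-k}m)$. By \eqref{geom},
$$\int_{U_0}\sum_{k\ge0}(T_kg_k)^q\lesssim\sum_{e\in\{0,1\}^n}\E\|\{\omega_k(m)X^e_{k,m}\}\|_{\ell^q(\ell^t)}^q.$$
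For each $e$, Lemma \ref{indep} with $r=q$ produces a test field. Hence the right side is $\lesssim\mathcal R^q$.

\subsection{The lower bound}
Let $p<\infty$, and take a homogeneous test field of level $0$. We may assume that it vanishes for all but finitely many $k$. Define a random step sequence $g$, supported in $[-1,1)^n$, by giving the cubes $Q\in\D_k$, $k\ge0$, independent values with the law of $\xi_{k,0}$. Since $p\le q$, we have $\E\|g\|_{p,q}^p\le2^n$. For $x\in U_\mu$, the array $\{g_k(x-2^{-k}m)\}_{k\ge0,\,m\in I_k(\mu)}$ has the same joint law as $\{\xi_{k,m}\}_{k\ge0,\,m\in I_k(\mu)}$. Integrating over $U_\mu$ and summing over $\mu$ gives $\mathcal R^p\le2^n\Lambda(\omega)^p$.

Let $p=\infty$, and take a test field of level $0$. We may assume that only finitely many $\xi_{k,U_\mu}$ are nonzero. At the cost of a constant, we may also assume that the corresponding $\mu$ lie in one residue class modulo $2\Z^n$. The cubes $-\mu+[-1,1)^n$ are then disjoint. On the cubes of $\D_k$ inside $-\mu+[-1,1)^n$, let $h_k$ take independent values with the law of $\xi_{k,U_\mu}$, and let $h_k=0$ elsewhere. Set
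$$g_k=h_k\chi_{G_k},\qquad G_k=\Big\{x:\sum_{0\le i<k}h_i(x)^q\le2\Big\}.$$
This is a step sequence with $\sum_kg_k^q\le3$ everywhere. The set $G_k$ is independent of $h_k$. By Chebyshev's inequality it contains any given point with probability at least $1/2$.

If $\epsilon_m\in\{0,1\}$ are random with $\E\epsilon_m\ge1/2$, then
$$\E\|\{\epsilon_m\alpha_m\}\|_{\ell^t}^q\gtrsim\|\alpha\|_{\ell^t}^q$$
for every finite vector $\alpha\ne0$. Indeed, for $t<\infty$ the ratio $\|\epsilon\alpha\|_{\ell^t}^t/\|\alpha\|_{\ell^t}^t$ lies in $[0,1]$ and has mean at least $1/2$. For $t=\infty$, consider the largest entry. Conditioning on $h_k$ and using \eqref{geom}, we obtain
$$\sum_k\E\|\xi_kw_k\|_{L^t}^q\lesssim\E\int_{U_0}\sum_k(T_kg_k)^q\le3\Lambda(\omega)^q.$$

\subsection{The case when $t\le q$}\label{const}
By Lemma \ref{indep}, constant fields suffice in the definition of $\mathcal R$. So $\mathcal R=\mathcal T_{p,q,t}$ whenever $p<\infty$ and $\max(p,t)\le q$.

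For $p=\infty$, put $u=q/t$ and $B_{k,R}=\|w_k\|_{L^t(R^{(k)})}^t$. At a fixed level, duality in $k$ gives
$$\sup_{\sup_R\|c_{\cdot,R}\|_{\ell^q}\le1}\Big\|\Big\{\sum_Rc_{k,R}^tB_{k,R}\Big\}_k\Big\|_{\ell^u}=\sup_{\|d\|_{\ell^{u'}}\le1}\sum_R\|\{d_kB_{k,R}\}_k\|_{\ell^{u'}}.$$
Since $tu'=v$, this says that $\mathcal R^t=\mathcal T_{t,v,t}^t$. The last assertion of the theorem is proved in Section \ref{ex2}. \qed

\section{Proof of Theorem \ref{main}}\label{pfmain}

\subsection{Separating the shift from the profile}
Choose $m_k\in\Z^n$ with $y_k\in U_{m_k}$. For $j\le k$, the points $2^{-k}m_k$ and $a_k$ lie in the same cube of $\D_j$. Thus $N(\{m_k\})=N(\y)$. Define
$$\omega^+(m)=W\big((|m|-\sqrt n)_+\big),\qquad\omega^-(m)=W(|m|+\sqrt n).$$
The functions $\omega_k$ of Lemma \ref{disc} satisfy
\begin{equation}\label{sandwich}
\omega^-(m-m_k)\le\omega_k(m)\le\omega^+(m-m_k),\qquad\omega_k(m_k)\gtrsim1.
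\end{equation}
The last bound holds because $U_{m_k}$ contains at least $2^{-n}$ of every ball $B(y_k,\epsilon)$ with $\epsilon\le1/2$.

Write $\Lambda^\pm$ for the constant $\Lambda$ obtained by using $\omega^\pm$ at every scale. From \eqref{sandwich}, Lemma \ref{disc} and Proposition \ref{shift},
$$N(\y)^\gamma\lesssim C(\w)\lesssim N(\y)^\gamma\Lambda^+.$$
If $C(\w)<\infty$, then $N(\y)^\gamma<\infty$. Composing with the inverse shift, which is bounded by Proposition \ref{shift}, we find that $\Lambda^-<\infty$. It therefore suffices to prove that
\begin{equation}\label{goal}
w\text{ admissible}\ \Longrightarrow\ \Lambda^+<\infty,\qquad\qquad\Lambda^-<\infty\ \Longrightarrow\ w\text{ admissible}.
\end{equation}

By monotonicity, each of the conditions $\omega^+\in\ell^r$, $\omega^-\in\ell^r$ and $\{2^{ln/r}W(2^l)\}_{l\ge0}\in\ell^r$ is equivalent to $w\in L^r$. In Section \ref{ex1} we show that $\Lambda^-<\infty$ forces $w\in L^{\min(p,q,t)}$. We assume this integrability for the rest of this section.

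\subsection{The testing constant of a profile}
Let $p\le t\le q$ with $p<\infty$. Let $\mathcal T$ be the constant $\mathcal T_{p,q,t}$ for the weight equal to $\omega^\pm(m)$ on $U_m$, used at every scale. All levels give the same value, so take $j=0$. Put $\beta_l=2^{ln/p}W(2^l)$ and $\delta=n/p-n/t\ge0$.

Fix $i_0$ with $2^{i_0}\ge4\sqrt n$. If $2^i\le|\mu|<2^{i+1}$ with $i\ge i_0$, then
$$W(2^{k+i+2})\le\omega^\pm\le W(2^{k+i-1})\qquad\text{on }I_k(\mu).$$
Hence
$$2^{-in/p}2^{-k\delta}\beta_{k+i+2}\lesssim\|\omega^\pm\|_{\ell^t(I_k(\mu))}\lesssim2^{-in/p}2^{-k\delta}\beta_{k+i-1}.$$
There are about $2^{in}$ such $\mu$. The finitely many $\mu$ with $|\mu|<2^{i_0}$ contribute $O(\|\omega^\pm\|_{\ell^t}^p)$ to $\mathcal T^p$. Since $\beta$ is bounded, it follows that
\begin{equation}\label{crit}
\mathcal T<\infty\quad\Longleftrightarrow\quad\sup_{\|c\|_{\ell^q}\le1}\sum_{i\ge0}\big\|\{c_k2^{-k\delta}\beta_{i+k}\}_{k\ge0}\big\|_{\ell^q}^p<\infty.
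\end{equation}

In both borderline cases \eqref{border}, Theorem \ref{test} gives $\Lambda^\pm\sim\mathcal T_{t,v,t}$. With the exponents $(t,v,t)$, the condition in \eqref{crit} is exactly \eqref{H}. This proves both implications of \eqref{goal} in those cases. In all other cases it remains only to show that $\Lambda^+<\infty$. From now on $\omega=\omega^+$.

\subsection{The case when $p=q$}
If $t\le p$ we use Minkowski's inequality, and if $t>p$ the embedding $\ell^p\hookrightarrow\ell^t$. Either way, $\|T_kg_k\|_{L^p}\le\|\omega\|_{\ell^{\min(p,t)}}\|g_k\|_{L^p}$.

\subsection{The case when $p<\min(q,t)$}
Lowering $t$ increases $T$, so we may assume $p<t\le q$. Then $\delta>0$, and the sum in \eqref{crit} is at most
$$\sum_{i,k\ge0}2^{-k\delta p}\beta_{i+k}^p\lesssim\|\beta\|_{\ell^p}^p<\infty.$$
Now apply Theorem \ref{test}.

\subsection{The remaining cases with $p<\infty$}
If $\alpha\ge0$ is radially nonincreasing on $\Z^n$ and $h\ge0$, then
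\begin{equation}\label{radial}
\sum_m\alpha(m)E_kh(x\pm2^{-k}m)\lesssim\|\alpha\|_{\ell^1}\mathcal Mh(x).
\end{equation}
This is clear for indicator functions of balls, and follows in general by superposition.

If $t<\min(p,q)$, then \eqref{radial} gives $(T_kg_k)^t\lesssim\mathcal M(g_k^t)$, and the Fefferman--Stein inequality applies. If $q<p$ and $q\le t$, then for $h\ge0$,
$$\int\sum_k(T_kg_k)^qh\le\int\sum_kg_k(x)^q\sum_m\omega(m)^qE_kh(x+2^{-k}m)\,dx\lesssim\int\Big(\sum_kg_k^q\Big)\mathcal Mh.$$
We conclude by duality, taking $h\in L^{(p/q)'}$.

\subsection{The case when $p=\infty$ and $q<t$}
Monotonicity and $\omega\in\ell^q$ give $\omega(m)\lesssim(1+|m|)^{-n/q}$. For a test field of level $0$, we get
$$\E\|\{\omega(m)\xi_{k,m}\}_m\|_{\ell^t}^q\lesssim\sum_{|m|\le2^k}\omega(m)^q\,\E\xi_{k,m}^q+2^{-kn(1-q/t)}.$$
In the first term, $2^{-k}m$ lies in one of $3^n$ fixed unit cubes. So the sum of these terms over $k\ge0$ is at most $3^n\|\omega\|_{\ell^q}^q$. The second term is summable. Hence $\mathcal R<\infty$, and Theorem \ref{test} completes the proof. \qed

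\begin{remark}
Condition \eqref{H} does not follow from $w\in L^t$. Take
$$W=\sum_{b\ge1}2^{-b}2^{-nl_b/t}\chi_{[0,2^{l_b}]},\qquad l_b=2^{2^b}.$$
With $c_k=(l_b+1)^{-1/v}$ for $0\le k\le l_b$, the sum in \eqref{H} is at least $2^{-bt}(l_b+1)^{1-t/v}$. This is unbounded in $b$ because $v>t$.
\end{remark}

\section{Proof of Theorem \ref{dyadic}}\label{pfdyadic}

Replacing $f_i$ by $|f_i|^t$, we may assume $t=1<\min(p,q)$ and $f_i\ge0$. Write $N=N(\y)$ and $V=V(\y)$.

\subsection{A weighted inequality}
As in \cite{FS} and \cite{GHLR}, we begin with a weighted estimate. For $1<r<\infty$ and $f,h\ge0$, we claim that
\begin{equation}\label{weighted}
\int(\mathscr M^\y f)^rh\lesssim_r\int f^r\,\mathscr Wh.
\end{equation}
We may assume that $f$ is bounded and has compact support. Let $f^\lambda=f\chi_{\{f>\lambda\}}$, and let $\mathcal P$ be the family of maximal dyadic cubes on which $f^\lambda$ has average greater than $2^{-n}\lambda$.

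Suppose $\mathscr M^\y f(x)>2\lambda$. Then there is a cube $Q\in\D_k$ containing $x$ such that $f^\lambda$ has average greater than $\lambda$ on $Q+a_k$. One of the at most $2^n$ cubes of $\D_k$ meeting $Q+a_k$ must then lie in some $P\in\mathcal P$. Hence $Q+a_k\subset3P$, and $x\in P^\y$. Consequently
$$\int_{\{\mathscr M^\y f>2\lambda\}}h\le\sum_{P\in\mathcal P}\int_{P^\y}h\le\frac{2^n}\lambda\int f^\lambda\,\mathscr Wh.$$
Integration against $\lambda^{r-1}d\lambda$ gives \eqref{weighted}.

For the lower bounds we shall use that
\begin{equation}\label{five}
\mathscr M^\y\chi_{5P}=1\qquad\text{on }P^\y.
\end{equation}
Indeed, let $P\in\D_j$, $k\ge j$ and $x\in Q\in\D_k$. If $x+a_k\in3P$, then $Q+a_k\subset5P$.

\subsection{The case when $p\le q$}
Since $\mathscr W1\le4^nN$, the estimate \eqref{weighted} gives $V\lesssim N^{1/p}$ for $q=p$. By positivity the same bound holds for $q=\infty$.

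For $p<q<\infty$, put $F=\|\{f_i\}\|_{\ell^q}$ and $\theta=p/q$, and write $f_i=u_i^\theta F^{1-\theta}$. Then $\|\{u_i\}\|_{\ell^p}=F$, and
$$\|\{\mathscr M^\y f_i\}\|_{\ell^q}\le\|\{\mathscr M^\y u_i\}\|_{\ell^p}^\theta(\mathscr M^\y F)^{1-\theta}.$$
H\"older's inequality again gives $V\lesssim N^{1/p}$.

Conversely, if $K$ is $j$-separated (Section \ref{lower}) and $P\in\D_j$, then $|P^\y|\ge2^{-n}(\#K)|P|$. So \eqref{five} gives $V\gtrsim N^{1/p}$.

\subsection{The case when $q<p$}
Summing \eqref{weighted} with $r=q$ and using duality, we get $V^q\lesssim\|\mathscr W\|_{L^s\to L^s}$.

For the converse, take $0\le h\in L^1\cap L^s$. Let $G$ be defined like $\mathscr Wh$, but with the supremum restricted to a finite family of cubes. Each set $\Omega_i=\{G>2^i\}$ is a disjoint union of cubes $P\in\mathcal P_i$ with $\int_{P^\y}h>2^i|P|$. Put
$$f_{i,P}=2^{i(s-1)/q}\chi_{5P},\qquad i\in\Z,\ P\in\mathcal P_i.$$
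By \eqref{five},
$$\int\sum_{i,P}(\mathscr M^\y f_{i,P})^qh\ge\sum_i2^{is}|\Omega_i|\sim\|G\|_{L^s}^s.$$
Since $\int_{5P}\varphi\lesssim\int_P\mathcal M\varphi$ for $\varphi\ge0$, duality gives
$$\Big\|\sum_{i,P}f_{i,P}^q\Big\|_{L^{p/q}}\lesssim\Big\|\sum_i2^{i(s-1)}\chi_{\Omega_i}\Big\|_{L^{p/q}}\sim\|G\|_{L^s}^{s-1}.$$
Thus $\|G\|_{L^s}\lesssim V^q\|h\|_{L^s}$. Exhausting the dyadic cubes, we conclude that $V^q\sim\|\mathscr W\|_{L^s\to L^s}$.

We now estimate this norm. If $K$ is $j$-separated and $\rho$ is large, then $\mathscr W\chi_{B(0,2\rho)}\ge2^{-n}\#K$ on $B(0,\rho)$. Hence $\|\mathscr W\|_{L^s\to L^s}\gtrsim N$.

For the upper bound, let $H_j$ be the step function whose value on $P\in\D_j$ is the average of $|h|$ over $7P$. Then $H_j\le\mathcal Mh$, and
\begin{equation}\label{Hj}
\frac1{|P|}\int_{5P-a}|h|\le7^nH_j(x-a),\qquad x\in P\in\D_j,\ a\in\Rn.
\end{equation}
The set $P^\y$ is covered by at most $N$ cubes $5P-a_k$ with $k\ge j$. Therefore
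$$\mathscr Wh\lesssim N\sup_j\sup_{k\ge j}H_j(\cdot-a_k).$$
Lemma \ref{cover}, with $A_j=\{a_k:k\ge j\}$, gives $\|\mathscr W\|_{L^s\to L^s}\lesssim N^{1+1/s}$. Since $(1+1/s)/q=2/q-1/p$, this proves the inequalities in (2). The lower one is attained by constant shifts, by (3), and the upper one by the example in Section \ref{ex3}.

\subsection{The case of bounded shifts}
In view of \eqref{Nlog} and the preceding results, (3) follows once we show that $\|\mathscr W\|_{L^s\to L^s}\lesssim\ln(e+Y)$. We split the scales into arithmetic progressions, a device going back to Figiel \cite{Fi}.

Choose an integer $L\sim\ln(e+Y)$ with $2^L\ge Y$. For $0\le c<L$, let $k(j,c)$ be the integer in $[j,j+L)$ congruent to $c$ modulo $L$. If $k\ge j+L$ and $P\in\D_j$, then $|a_k|\le2^{-j}$, so $3P-a_k\subset5P$. By \eqref{Hj},
$$\mathscr Wh\lesssim\mathcal Mh+\sum_{c=0}^{L-1}\sup_jH_j(\cdot-a_{k(j,c)}).$$
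Fix $c$. For $i\ge j$, either $k(i,c)=k(j,c)$ or $k(i,c)\ge j+L$. So the points $a_{k(i,c)}$, $i\ge j$, meet at most $1+3^n$ cubes of $\D_j$. By Lemma \ref{cover}, each of the $L$ terms has $L^s$ norm $\lesssim\|h\|_{L^s}$. \qed

\section{Counterexamples}\label{examples}

We shall twice use the following fact. If $Z$ is a sum of independent $[0,1]$-valued random variables, $\E Z\le1$ and $1\le r<\infty$, then
\begin{equation}\label{moment}
\E Z^r\lesssim_r\E(e^Z-1)\le e^{2\E Z}-1\lesssim\E Z.
\end{equation}

\subsection{Necessity of integrability in Theorem \ref{main}}\label{ex1}
Suppose $\Lambda^-<\infty$, and write $\omega=\omega^-$. If only $g_0$ is nonzero, then $\|g\|_{p,q}=\|g_0\|_{L^p}$. Taking $g_0=\chi_{U_0}$ gives $\omega\in\ell^p$. Taking $g_0=\chi_{[-2M,2M)^n}$ and letting $M\to\infty$ gives $\omega\in\ell^t$.

For $q<p$ we use sparse sets at many scales, following Christ and Seeger \cite{CS}. Let $M\ge1$ be an integer and $J=2^{Mn}$. For $k=M,2M,\dots,JM$, set
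$$S_k=2^{M-k}\Z^n+[0,2^{-k})^n,\qquad g_k=\chi_{S_k\cap[-1,2)^n},$$
and let $g_k=0$ for all other $k$. The sets $S_k$ prescribe disjoint blocks of binary digits. On each $U_\mu$ they are therefore independent events of probability $1/J$. For $p<\infty$, \eqref{moment} gives $\|g\|_{p,q}\lesssim1$. The same bound holds for $p=\infty$. Indeed, $S_k$ has density $1/J$ in every $P\in\D_j$ with $j\le k-M$, and at most one of our indices $k$ lies in $[j,j+M)$.

Let $B_M=\Z^n\cap[-2^{M-1},2^{M-1})^n$. For each $k$ in our list, the sets $\{x\in U_0:x-2^{-k}m\in S_k\}$, $m\in B_M$, partition $U_0$ into pieces of measure $1/J$. Hence
$$\|Tg\|_{p,q}^q\ge\sum_k\int_{U_0}(T_kg_k)^q\ge\sum_{m\in B_M}\omega(m)^q.$$
Letting $M\to\infty$, we obtain $\omega\in\ell^q$.

\subsection{The range of exponents in Theorem \ref{test}}\label{ex2}

\subsubsection{When $q<p<\infty$}
Let $w_k=\chi_{U_{y_k}}$ with $y_k\in\Z^n$. Then $C(\w)\sim N(\y)^\gamma$ by Lemma \ref{disc} and Proposition \ref{shift}, and this can be arbitrarily large. On the other hand, for a homogeneous test field, \eqref{moment} gives
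$$\sum_{R\in\D_j}\E\Big(\sum_{k\ge j:\,a_k\in R}\xi_{k,y_k}^q\Big)^{p/q}\lesssim\sum_{k\ge j}\E\xi_{k,0}^q\le1.$$
So $\mathcal R(\w)\lesssim1$.

\subsubsection{When $t<p<q$}
Given an integer $M\ge1$, choose an integer $H$ with $(MH)^{1/p}\le H^{1/t}$. For $1\le k\le M$ let
$$w_k=H^{-1/t}\sum_{i=1}^H\chi_{U_{2^k(iM+k)e_1}},\qquad g_k=\sum_{|i|\le H}\chi_{U_{iMe_1}},$$
and let $w_k=g_k=0$ otherwise. Then $\|g\|_{p,q}\sim M^{1/q}H^{1/p}$, while $T_kg_k=1$ on $U_{(iM+k)e_1}$ for $1\le i\le H$. These $MH$ cubes are distinct, so $C(\w)\gtrsim M^\gamma$.

By Section \ref{const}, $\mathcal R=\mathcal T_{p,q,t}$. Consider a level with side length $\ell$.
\begin{itemize}
\item If $\ell\le M$, then at most $MH$ cubes $R$ contribute, and $\|w_k\|_{L^t(R^{(k)})}\le H^{-1/t}$ for each of them.
\item If $\ell>M$, put $\theta=\min(1,\ell/(MH))$. At most $3/\theta$ cubes contribute, and $\|w_k\|_{L^t(R^{(k)})}\le(2\theta)^{1/t}$ for each of them.
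\end{itemize}
Since $t<p$, both cases give a bounded contribution. Thus $\mathcal R(\w)\lesssim1$.

\subsection{Sharpness of the exponent $2/q-1/p$ in Theorem \ref{dyadic}}\label{ex3}
Let $M\ge1$ be an integer and $j_i=3Mi$. Define $y_k=2^ka_k$ by
$$a_{j_i+l}=(i+l2^{-j_i})e_1\qquad(1\le i,l\le M),$$
and $a_k=0$ for all other $k$.

Fix a level $j$. At most one $i$ satisfies $|j-j_i|\le M$, and it accounts for at most $M$ cubes. An index $i$ with $j_i<j-M$ accounts for none. If $j_i>j+M$, the corresponding points lie on a segment of length at most $2^{-j}$ parallel to $e_1$, and so account for at most two cubes. Counting the origin as well, we get $N(\y)\le3M+1$. The level $j=0$ shows that $N(\y)\ge M$.

Let $h=\chi_{[-1,1]^n}$. If $P\in\D_{j_i}$ and $P\subset U_{ie_1}$, then the $M$ cubes $P-a_{j_i+l}$ are disjoint and lie in $P^\y\cap[-1,1]^n$. Hence $\mathscr Wh\ge M$ on $\bigcup_{i=1}^MU_{ie_1}$, and $\|\mathscr W\|_{L^s\to L^s}\gtrsim M^{1+1/s}$. Therefore $V(\y)\gtrsim N(\y)^{2/q-1/p}$, with $N(\y)$ arbitrarily large.

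\end{document}
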